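# Exact equation of state and Lee–Yang zeros of the Ising model in the hierarchical small-world network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Ising model in the hierarchical small-world network (Farey graph) in a magnetic field. One combination of the renormalized weights evolves exactly linearly, which gives control of the renormalization flow for complex fields. We prove a closed-form equation of state at the transition between the ordered and critical phases, uniformly in coupling, field and size. We also obtain the susceptibility with its log-periodic amplitude and correct the accepted picture of it: the ordered phase contains an infinite sequence of further transitions, and the first one separates Gaussian from non-Gaussian fluctuations. Finally, we show that the Lee–Yang zeros have a continuous density at every temperature. At every nonzero angle its Hölder exponent is exactly $2J/\ln2$, where $J$ is the shortcut coupling.

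---

Spin systems on graphs of exponential growth can be critical over a whole interval of temperatures [1,2]. In such a critical phase the magnetization vanishes, while the linear or a nonlinear susceptibility is infinite. Hierarchical networks with shortcuts are the standard setting for this phenomenon. Their shortcuts are not renormalized, so the fixed points (FPs) of the renormalization group (RG) move with the temperature and can bifurcate [3,4].

The simplest example is a ring with nested shortcuts, on which bond percolation is discontinuous [5]. Nogawa, Hasegawa and Nemoto [6] found that its Ising transition is governed by a stable FP. Approximating the flow by a differential equation, they obtained $m\propto|t|^{1/2}$ and $\chi\propto N|t|$ on the ordered side, and $m\propto[\ln H^{-1}]^{-1/2}$ and $\chi\propto H^{-1}$ at the transition. They concluded that $\chi$ diverges throughout the ordered phase, and they checked two crossover scaling forms numerically. Singh, Brunson and Boettcher [7] extended the exponents to the Potts model with real $q$. Recently, simulations revealed non-Gaussian fluctuations of the giant percolation cluster on this graph [8]. To our knowledge, the flow in a finite field has not been solved.

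Here we solve it for the Ising model, without any scaling hypothesis. The main results are the equation of state (20), the singularities of all higher field derivatives (21), the limit law of the magnetization (28), and the density of Lee–Yang zeros, Eqs. (31)–(33).

We put spins $S_x=\pm1$ on a ring of $N=2^n$ nodes. For each $1\le l\le n$, consecutive multiples of $2^l$ are joined by a shortcut. The partition function is

$$Z=\sum_{S}\kappa^{E_0}j^{E_1}e^{hM},\qquad M=\sum_xS_x, \tag{1}$$

where $E_0$ and $E_1$ count the antiparallel ring edges and shortcuts, and $0<\kappa,j<1$. In the notation of Ref. [6], $j=e^{-J}$, $\kappa=e^{-(K+J)}$ and $h=H/2$. We set $\lambda=2j=1+t$, $m=\langle M\rangle/N$ and $\chi=\partial m/\partial h$.

We write $X\simeq Y$ if $X/Y\to1$, and $X\asymp Y$ if $X/Y$ stays between positive constants. The pair $(\kappa,j)$ always stays in a compact subset of $(0,1)^2$. The letters $C$ and $c$ denote positive constants independent of the level, the size and the field.

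Consider a segment of length $2^l$ whose end spins carry half of the field. Let $A_l$, $B_l$ and $D_l$ be its partition functions with ends $++$, $+-$ and $--$. Then $(A_0,B_0,D_0)=(e^h,\kappa,e^{-h})$, $Z=A_n+D_n$, and

$$A_{l+1}=A_l^2+B_l^2,\quad D_{l+1}=D_l^2+B_l^2,\quad B_{l+1}=jB_l(A_l+D_l). \tag{2}$$

The difference $A_l-D_l$ is multiplied by the same factor $A_l+D_l$ as $B_l$. Hence, for every complex $h$,

$$2B_l\sinh h=\kappa j^{\,l}(A_l-D_l). \tag{3}$$

The solution rests on this identity.

The ratios $b_l=B_l/A_l$ and $d_l=D_l/A_l$ obey

$$b_{l+1}=\frac{jb_l(1+d_l)}{1+b_l^2},\qquad d_{l+1}=\frac{d_l^2+b_l^2}{1+b_l^2}. \tag{4}$$

Both $b_l^2$ and $d_l$ are rational functions of $\zeta=e^{-2h}$ that vanish at $\zeta=0$. We claim that

$$A_l\ne0,\quad |b_l|\le b_*\equiv\max(\kappa,j),\quad |d_l|\le1\qquad(\mathrm{Re}\,h\ge0). \tag{5}$$

If this holds at level $l$, then $A_{l+1}\neq0$, and $b_{l+1}^2$ and $d_{l+1}$ have no poles in $|\zeta|\le1$. For imaginary $h$, $B_l$ is real and $D_l=\overline{A_l}$. Thus $|d_{l+1}|=1$, and

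$$|A_{l+1}|^2=(|A_l|^2-B_l^2)^2+B_l^2(A_l+D_l)^2$$

gives $|b_{l+1}|\le j$. The maximum principle completes the induction.

With the root spin $S_0$ fixed to $+1$, the free energy is

$$f_n(h)\equiv\frac{\ln A_n}{N}=h+\sum_{l<n}2^{-l-1}g_l(h),\qquad g_l=\ln(1+b_l^2). \tag{6}$$

It converges uniformly on $\mathrm{Re}\,h\ge0$ to a function $f$. Schwarz's lemma gives $|d_n|\le|\zeta|$, so $f=\lim N^{-1}\ln Z$ for $\mathrm{Re}\,h>0$.

At zero field, $s_l\equiv b_l(0)^2$ satisfies $s_{l+1}=\lambda^2s_l/(1+s_l)^2$. Therefore

$$s_l=\kappa^2\lambda^{2l}u_l^2,\qquad u_l\equiv\prod_{a<l}(1+s_a)^{-1}. \tag{7}$$

Summing $u_{a+1}^{-2}-u_a^{-2}=u_a^{-2}s_a(2+s_a)$ gives the exact relation

$$u_l^{-2}=1+\kappa^2\sum_{a<l}\lambda^{2a}(2+s_a). \tag{8}$$

In particular $s_l^{-1}\ge2\sum_{a=1}^l\lambda^{-2a}$, and so

$$s_l\to0\quad\text{whenever } l\to\infty \text{ and } \limsup t\le0. \tag{9}$$

Let $l\to\infty$ and $t\to0$ in any manner. The sum in Eq. (8) diverges, so any fixed number of its terms is negligible. In the other terms $s_a$ is small. Thus

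$$u_l\simeq U(l),\qquad U(L)\equiv\frac1\kappa\left[\frac{t}{(1+t)^{2L}-1}\right]^{1/2}, \tag{10}$$

with $U(L)=(2\kappa^2L)^{-1/2}$ at $t=0$. For $t\le0$ this proves the approximate form of $u_l$ in Ref. [6] and fixes its amplitude. We will also use the elementary bound $0<-\partial_L\ln U\le1/(2L)+|t|$.

To treat a nonzero field, put $w_l=b_l(h)/b_l(0)$ and $v_l=2^lu_l\sinh h$. Equation (3) becomes $d_l=1-2v_lw_l$. The RG is then a single recursion,

$$w_{l+1}=w_l(1-v_lw_l)\frac{1+s_l}{1+s_lw_l^2},\qquad w_0=e^{-h}, \tag{11}$$

whose coefficients are known from the zero-field flow. Note that $v_{l+1}/v_l=2/(1+s_l)\ge2/(1+b_*^2)>1$.

We first expand Eq. (11) about $(w,v)=(1,0)$. The deviation $\eta_l=w_l-1+v_l$ obeys

$$\eta_{l+1}=\frac{1-s_l}{1+s_l}\,\eta_l+O(|v_l|^2)$$

as long as $|\eta_l|\le|v_l|\le1/8$, with an absolute constant. Hence $|\eta_{l+1}/v_{l+1}^2|\le\frac14|\eta_l/v_l^2|+C$. Initially $|\eta_0|=|\cosh h-1|\le|v_0|^2$ for $|h|\le1$. By induction there is a small absolute $\delta>0$ such that $w_l$ is analytic and

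$$|w_l-1+v_l|\le C|v_l|^2\qquad(|h|\le1,\ |v_l|\le\delta). \tag{12}$$

For $\mathrm{Re}\,h\ge0$, Eq. (5) gives $|w_l|\le1/|v_l|$. So $|w_l|\le C$ and $|g_l|\le Cs_l$ on the set

$$\Omega_l=\{|h|\le1:\ \mathrm{Re}\,h\ge0\ \text{ or }\ |v_l|\le\delta\}.$$

Around a real $h\in[0,1/2]$, this set contains a disk of radius $c\max(h,2^{-l}u_l^{-1})$. Cauchy's inequality yields

$$|g_l^{(r)}(h)|\le C_r\,s_l\,[\min(2^lu_l,\,h^{-1})]^r. \tag{13}$$

From Eq. (12) and the bound on $g_l$ we also have, on $\Omega_l$,

$$2^{-l-1}g_l'(0)=u_{l+1}-u_l,\qquad |g_l(h)-g_l(0)-hg_l'(0)|\le Cs_l|v_l|^2. \tag{14}$$

Thus $f_n'(0)=u_n$. Since $\sum_l s_lu_l\le2\sum_l(u_l-u_{l+1})\le2$, Eq. (13) lets us take $h\to0^+$ term by term in $f'$. The spontaneous magnetization is exactly

$$m_0=\prod_{l\ge0}(1+s_l)^{-1}. \tag{15}$$

By Eq. (8), it is positive if and only if $t<0$.

The nonlinear part of the flow has an explicit limit. Let $l\to\infty$ with $s_l\to0$, and put $h=x/(2^lu_l)$. Then

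$$d_l\to e^{-2x},\qquad \frac{g_l}{s_l}\to W(x)\equiv\left(\frac{1-e^{-2x}}{2x}\right)^2. \tag{16}$$

The convergence is uniform on compact subsets of $\{\mathrm{Re}\,x\ge0\}\cup\{|x|<\delta\}$, so all derivatives converge in the interior.

To prove this, fix $a$. Since $s_{l-1}\le s_l/j^2$, the quantities $s$ and $b^2=sw^2$ tend to zero on the last $a$ levels. Equation (4) then gives $d_l-(d_{l-a})^{2^a}\to0$. For large $a$, Eq. (12) gives $d_{l-a}=1-2^{1-a}x+O(4^{-a})+o(1)$. Letting $a\to\infty$ proves the first limit. The second follows from $w_l=(1-d_l)/2v_l$, or from Eq. (12) near $x=0$.

The weight of level $l$ in Eq. (6) is

$$\omega_l\equiv2^{-l}s_l=\kappa^2\,2^{-\alpha l}u_l^2,\qquad \alpha\equiv1-2\log_2(1+t)=\frac{2J}{\ln2}-1. \tag{17}$$

Suppose that $t<0$ is fixed or that $t\to0$, and let $r$ exceed the limiting value of $\alpha$. In one step $\omega_l$ is multiplied by at most $2^{-\alpha}$. The product $\omega_l(2^lu_l)^r$ is multiplied by $2^{r-\alpha}(1+s_l)^{-2-r}$. By Eq. (9), this last factor exceeds a constant greater than one, except on a bounded number of initial levels. For any level $p$ we therefore have

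$$\begin{aligned}\omega_l(2^lu_l)^r&\le Ce^{-c(p-l)}\,\omega_p(2^pu_p)^r&&(l\le p),\\ \omega_l&\le e^{-c(l-p)}\,\omega_p&&(l\ge p).\end{aligned} \tag{18}$$

These bounds justify the termwise limits taken below.

We now derive the equation of state. Let $t\to0$, $h\to0^+$ and $N\to\infty$ in any manner, with $N=\infty$ allowed. Let $k$ be the first level with $v_k\ge1$, and put $p=\min(n,k)$. Equations (13), (14) and (18) with $r=2$ give

$$\begin{aligned}f_n'(h)-u_p&=\sum_{l<p}\frac{g_l'(h)-g_l'(0)}{2^{l+1}}+\sum_{p\le l<n}\frac{g_l'(h)}{2^{l+1}}\\&=O(\omega_pv_p^2/h)=O(s_pu_pv_p).\end{aligned} \tag{19}$$

For $N=\infty$ this says $m\simeq u_k$. For finite $N$ we have $m=f_n'+N^{-1}\partial_h\ln(1+d_n)$. After passing to a subsequence, there are three cases.

- If $v_n\to\infty$, we use $d_n>0$ and Cauchy's bound $|\partial_hd_n|\le1/h$. The second term of $m$ is $O(1/Nh)=o(u_p)$, so $m\simeq u_p$.
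- If $v_n\to x\in(0,\infty)$, then $n-p$ is bounded and $u_n\simeq u_p$. Equation (16) gives $m/u_p\to1-2/(e^{2x}+1)=\tanh x$.
- If $v_n\to0$, then $p=n$. By Eq. (12), the second term is $u_n[-1+v_n+O(v_n^2)]$. With Eq. (19) this gives $m\simeq u_nv_n$.

In every case $m\simeq u_p\tanh(Nu_ph)$.

For $L\ge2$ and $|t|\le0.1$, the function $\ln[2^LU(L)]$ has slope at least $1/3$. So $2^LU(L)h=1$ has a unique root $L_h\ge2$ for small $h$, and Eq. (10) shows that $L_h-k$ is bounded. Since $\partial_L\ln U\to0$, we conclude that

$$\boxed{\,m\simeq U(L)\tanh[NhU(L)],\qquad L=\min(\log_2N,\,L_h).\,} \tag{20}$$

This holds on both sides of the transition, with no condition on the relative sizes of $t$, $h$ and $1/N$.

Higher derivatives are obtained in the same way. Let $N=\infty$ and $h\to0^+$, with $t<0$ fixed or $t\to0$. Let $r$ be an integer larger than the limiting value of $\alpha$. By Eq. (13), the $l$th term of $h^rf^{(r)}$ is at most $C\omega_l\min(v_l,1)^r$.

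Along a subsequence with $v_k\to x$, the term $l=k+a$, divided by $\omega_k$, tends to $\frac12\,2^{-\alpha a}(2^ax)^rW^{(r)}(2^ax)$. Moreover $\omega_kv_k^\alpha\simeq\kappa^2u_k^{2+\alpha}h^\alpha$, and $u_k\simeq m$ by Eq. (15) or (19). Summing over $a$ with Eq. (18), we obtain

$$\boxed{\,(-1)^rf^{(r)}(h)\simeq\kappa^2m^{2+\alpha}h^{\alpha-r}P_{r,\alpha}(mh),\,} \tag{21}$$

where

$$\begin{aligned}P_{r,\alpha}(x)&\equiv\frac{(-1)^r}2\sum_{a\in\mathbb Z}(2^ax)^{r-\alpha}W^{(r)}(2^ax)\\&=\frac{2^\alpha(2^{\alpha+1}-1)}{\ln2}\sum_{a\in\mathbb Z}\frac{\Gamma(r-z_a)\,x^{z_a-\alpha}}{(z_a+1)(z_a+2)},\qquad z_a=\alpha+\frac{2\pi ia}{\ln2}.\end{aligned} \tag{22}$$

Here $W(x)=\mathbb E\,e^{-xY}$, where $Y$ is the sum of two independent uniform variables on $[0,2]$. Thus $P_{r,\alpha}$ is positive, continuous and periodic in $\log_2x$, which allowed us to replace $v_k$ by $mh$. Its Fourier coefficients are the Mellin integrals $\Gamma(r-z_a)\,\mathbb E\,Y^{z_a}/(2\ln2)$, and these give the second line. None of them vanishes. Oscillating amplitudes are familiar in hierarchical models [9]; in the present model they are explicit.

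We now evaluate these results in the three regimes distinguished in Ref. [6].

(i) *Ordered phase, $N=\infty$.* Equation (8) gives $m_0\simeq|t|^{1/2}/\kappa$ as $t\to0^-$. Now fix $t<0$. For $r>\alpha$, the derivative $f^{(r)}$ diverges according to Eq. (21). For $r<\alpha$, its $l$th term is $O(2^{(r-\alpha)l})$, so $f^{(r)}(0^+)$ is finite.

For $r=\alpha$, the terms with $l\ge k$ sum to $O(1)$. The other $k\simeq\log_2h^{-1}$ terms are bounded, and they tend to $\frac12\kappa^2m_0^{2+r}W^{(r)}(0)$ when $l$ and $k-l$ are both large. With $W''(0)=14/3$, we find as $h\to0^+$

$$\begin{aligned}\chi&\simeq\kappa^2m_0^{2+\alpha}h^{\alpha-2}P_{2,\alpha}(m_0h)&&\text{for } 2^{-3/2}<j<1/2,\\ \chi&\simeq\tfrac73\kappa^2m_0^4\log_2h^{-1}&&\text{for } j=2^{-3/2},\\ \chi&\to\chi(0^+)<\infty&&\text{for } j<2^{-3/2}.\end{aligned} \tag{23}$$

The susceptibility thus diverges only in part of the ordered phase. More generally, for each $r\ge2$ the $r$th derivative diverges there exactly when $j\ge2^{-(r+1)/2}$. This sequence of transitions resembles the one on the Cayley tree [10], but here it occurs with $m_0>0$.

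(ii) *Transition point, $N=\infty$.* We have $\alpha=1$ and $L_h\simeq\log_2h^{-1}$, so

$$m\simeq\frac1{\kappa(2\log_2h^{-1})^{1/2}},\qquad \chi\simeq\frac{P_{2,1}(mh)}{\kappa h\,(2\log_2h^{-1})^{3/2}}. \tag{24}$$

The mean of $P_{2,1}$ is $1/\ln2$, in agreement with the formal derivative of $m$. The law $\chi\propto H^{-1}$ of Ref. [6] lacks the logarithmic factor, without which $\chi$ would not be integrable.

(iii) *Zero field, finite $N$.* Spin reversal gives $\chi=\langle M^2\rangle/N=Nu_n^2+f_n''(0)$. Let $t\to0$ and $N\to\infty$. The term $l=n-a$ of $f_n''(0)$ is asymptotic to $2^{-a-1}W''(0)Nu_n^2s_n$. Summing with Eq. (18) gives

$$\chi=Nu_n^2\left[1+\left(\tfrac73+o(1)\right)s_n\right]\simeq NU(\log_2N)^2. \tag{25}$$

This recovers both $N/\ln N$ and $N|t|$ from Ref. [6]. It also shows that these leading terms come from the two orientations of the root spin. They do not measure the fluctuation within one ordered state.

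The two crossover functions that Ref. [6] examined numerically now follow. The bound on $\partial_L\ln U$ implies $L_h\simeq\log_2h^{-1}$ whenever $t,h\to0$. If $X=t\log_2h^{-1}$ stays bounded above, Eq. (20) with $N=\infty$ becomes

$$m\simeq\frac1\kappa\left[\frac{t}{e^{2X}-1}\right]^{1/2}. \tag{26}$$

For the finite-size exponent $\psi_N=\log_2[\chi(N)/\chi(N/2)]$, Eqs. (7), (10) and (25) give

$$1-\psi_N\simeq\frac{2s_n}{\ln2}\simeq\frac2{\ln2}\,\frac{t}{1-(1+t)^{-2\log_2N}}. \tag{27}$$

The point $j=2^{-3/2}$ also changes the distribution of $M$. Fix $t\le0$, and let $\langle\cdot\rangle_+$ denote the zero-field average with $S_0=+1$. For any $p\le n$, Eqs. (6) and (14) give

$$\ln\langle e^{h(M-Nu_p)}\rangle_+=N\sum_{l<n}2^{-l-1}\left[g_l(h)-g_l(0)-\mathbf 1_{l<p}\,hg_l'(0)\right].$$

For $\alpha>2$, take $p=n$ and $h=i\xi/\sqrt N$. The terms are $O(2^{(2-\alpha)l})$ by Eq. (14), and their sum tends to $-\chi(0^+)\xi^2/2$. The fluctuation is Gaussian.

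For $1\le\alpha<2$, let $p$ be the last level with $N\omega_p/2\ge1$. Then $N\omega_p$ is bounded, $p\to\infty$, and $n-p\to\infty$ because $s_p\to0$. Take $h=i\xi/(2^pu_p)$. Along any subsequence with $N\omega_p/2\to\nu$, Eqs. (14), (16) and (18) give

$$\ln\left\langle\exp\frac{i\xi(M-Nu_p)}{2^pu_p}\right\rangle_+\to\nu\sum_{a\in\mathbb Z}2^{-\alpha a}\left[W(i2^a\xi)-1+\mathbf 1_{a<0}\,2^{a+1}i\xi\right]. \tag{28}$$

The limit is a non-Gaussian semistable law of index $\alpha$, with jumps $-2^aY$ occurring at rate $\nu2^{-\alpha a}$. The width $2^pu_p$ is of order $N^{1/\alpha}$ for $t<0$ and $N(\ln N)^{-3/2}$ for $t=0$. This is an exact Ising counterpart of the varying exponent seen numerically for percolation [8].

Next we turn to the Lee–Yang zeros [11], for arbitrary $0<j<1$. Put $h=i\phi$ with $0\le\phi\le\pi$, so that $\zeta$ runs once around the unit circle. Let $\theta_l=2^l\,\mathrm{Im}f_l(i\phi)$. Then $d_l=e^{-2i\theta_l}$ and $Z=2|A_n|\cos\theta_n$. Equation (3) turns the RG into a perturbed doubling map:

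$$\begin{gathered}\theta_{l+1}=2\theta_l+G_l,\qquad G_l=\arg\left(1+\epsilon_l\,e^{-2i\theta_l}\sin^2\theta_l\right),\\ \epsilon_l=\frac{\kappa^2j^{2l}}{\sin^2\phi}=\frac{s_l}{|v_l|^2}.\end{gathered} \tag{29}$$

By Eq. (5), the expression inside the argument has modulus at least $1-b_*^2$.

As on other hierarchical graphs [12,13], we use that $d_l$ is a finite Blaschke product in $\zeta$. For such a map, Julia's lemma [14] gives, for every $|\zeta_0|<1$,

$$\theta_l'(\phi)=|\partial_\zeta d_l|\ge\frac{1-|d_l(\zeta_0)|}{1+|d_l(\zeta_0)|}\,\frac{1-|\zeta_0|^2}{|\zeta-\zeta_0|^2}. \tag{30}$$

The choice $\zeta_0=0$ gives $\theta_l'\ge1$. So $\theta_n$ increases from $0$ to $N\pi$, and the $N$ zeros of $Z$ are the points where $\cos\theta_n=0$. The fraction of them in $[0,\phi]$ tends to $\Theta(\phi)/\pi$, where $\Theta(\phi)=\mathrm{Im}f(i\phi)$ is continuous.

Differentiating Eq. (29), we find that the density $\rho=\Theta'/\pi$ is

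$$\rho(\phi)=\frac1\pi\prod_{l\ge0}\frac{\theta_{l+1}'}{2\theta_l'},\qquad \frac{\theta_{l+1}'}{2\theta_l'}=1+O\!\left(\epsilon_l+\frac{\epsilon_l}{\theta_l'\sin\phi}\right). \tag{31}$$

All factors are positive, and the product converges uniformly on compact subsets of $(0,\pi)$. Hence $\rho$ exists and is continuous and strictly positive there.

To study $\phi\to0$, fix a small $\delta_1<\delta/4$ and let $p$ be the last level with $2^pu_p\phi\le\delta_1$. At the real field $h=\phi$, Eq. (12) gives $d_p\le1-c$. For real fields, Eq. (2) preserves $B_l^2\le A_lD_l$, so Eq. (4) gives $d_{l+1}\le d_l$. Equation (30) with $\zeta_0=e^{-2\phi}$ therefore yields $\theta_l'\ge c/\phi$ for all $l\ge p$. Cauchy's inequality and Eq. (12) give $\theta_p'\le C/\phi$.

It follows that the factors with $l\ge p$ in Eq. (31) are $1+O(s_pj^{2(l-p)})$. Using $\theta_l'\ge c/\phi$ on the first few of these levels, we get $\rho\asymp2^{-p}/\phi\asymp u_p$. If $s_p\to0$, these factors multiply to $1+o(1)$, and Eq. (16) gives $2^{-p}\theta_p'\simeq u_p\simeq u_k$. If $t>0$ is fixed, the monotone recursion for $s_l$ converges to $t$, so $u_l\asymp\lambda^{-l}$ and $j^p\asymp\phi$. Thus, as $\phi\to0$,

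$$\begin{aligned}\pi\rho(\phi)&\simeq m(h=\phi,\,N=\infty)&&\text{for fixed } t\le0\text{, or for } t\to0,\\ \rho(\phi)&\asymp\phi^{(\ln2)/J-1}&&\text{for fixed } t>0.\end{aligned} \tag{32}$$

Since $\rho(\pi-\phi)=\rho(\phi)$, the density is continuous on the whole circle, with $\pi\rho(0)=m_0$.

Finally, we show that at every $\phi_0\in(0,\pi)$ the pointwise Hölder exponent of $\rho$ is

$$\boxed{\,\gamma=2J/\ln2.\,} \tag{33}$$

More precisely, $\rho$ is locally $C^\beta$ for every $\beta<\gamma$, and no polynomial approximates it to within $o(|\phi-\phi_0|^\gamma)$.

Work on a compact subset of $(0,\pi)$. Viewed as a function of $(\phi,\theta_l)$, $G_l$ and all its partial derivatives are $O(j^{2l})=O(2^{-\gamma l})$. We have $\theta_l'=O(2^l)$ by Eq. (31). If $\theta_l^{(a)}=O(2^{al})$ for $1\le a<r$, the chain rule gives

$$\theta_{l+1}^{(r)}=[2+O(j^{2l})]\,\theta_l^{(r)}+O(2^{rl}),$$

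and hence $\theta_l^{(r)}=O(2^{rl})$. Consequently $G_l^{(r)}=O(2^{(r-\gamma)l})$ for all $r\ge0$. By interpolation, the series $\pi\rho=1+\sum_l2^{-l-1}G_l'$ converges in $C^\beta$ for each $\beta<\gamma$.

For the converse, choose a subsequence of $n$ along which $\theta_{n+a}(\phi_0)\to\vartheta_a \pmod{2\pi}$ for every $a\in\mathbb Z$. Equation (29) forces $\vartheta_{a+1}=2\vartheta_a \pmod{2\pi}$. By Eq. (31),

$$\sin2\theta_{n+a}(\phi_0+2^{-n}x)\to F_a(x)\equiv\sin[2\vartheta_a+2^{a+1}\Theta'(\phi_0)x].$$

Let $\Delta$ be the forward difference in $x$ with step $\pi/[2\Theta'(\phi_0)]$, and let $R>1+\gamma$ be an integer. Apply $2^{(1+\gamma)n}\Delta^R$ to $\Theta=\phi+\sum_l2^{-l-1}G_l$ at $\phi=\phi_0+2^{-n}x$. The term $l=n+a$ is at most $C2^{-(1+\gamma)a}\min(1,2^{Ra})$, which is summable over $a\in\mathbb Z$. Inserting

$$G_l=-\epsilon_l\left(\tfrac12\sin2\theta_l-\tfrac14\sin4\theta_l\right)+O(\epsilon_l^2)$$

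and collecting equal frequencies, we obtain

$$2^{(1+\gamma)n}\Delta^R\,\Theta(\phi_0+2^{-n}x)\to\frac{\kappa^2(j^{-2}-1)}{4\sin^2\phi_0}\sum_{a\in\mathbb Z}2^{-(1+\gamma)a}\Delta^RF_a(x). \tag{34}$$

The right side is a series of Weierstrass type [15]. It converges absolutely, its frequencies are distinct, and $\Delta^RF_0=(-2)^RF_0$. So it is not identically zero. If $\rho$ were a polynomial plus $o(|\phi-\phi_0|^\gamma)$, the left side would tend to zero for all $x$ once $R$ is large. This proves Eq. (33).

In particular, $\rho$ is continuously differentiable on $(0,\pi)$ for $j<1/\sqrt2$ and nowhere differentiable there for $j\ge1/\sqrt2$. Also, $\Theta$ is nowhere analytic, so the imaginary axis is a natural boundary of the free energy at every temperature. For comparison, the limiting measure of zeros is not absolutely continuous on the Cayley tree [13], and it has a $C^\infty$ density on the diamond hierarchical lattice below the critical temperature [12].

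In summary, the identity (3) reduces the RG in a field to a scalar recursion, from which the singularities in the ordered phase and at the transition follow with their amplitudes. Table I compares the results with the earlier ones. Two questions remain open. In the interior of the critical phase, Eq. (32) determines $\rho$ near $\phi=0$ only up to bounded factors. We have also not extended Eq. (3) to Potts models with $q\ne2$.

**Table I.** Singular behavior of the Ising model, with $\alpha=2J/\ln2-1$.

| Quantity | Refs. [6,7] | Present result |
|---|---|---|
| $m_0$, $t\to0^-$ | $\propto\lvert t\rvert^{1/2}$ | $\simeq\lvert t\rvert^{1/2}/\kappa$ |
| $m(t,h,N)$ and $\psi_N$ | limiting laws, numerical collapse | closed forms (20), (26), (27) |
| $\chi$, $t=0$ | $\propto h^{-1}$ | $\asymp h^{-1}(\ln h^{-1})^{-3/2}$, amplitude (24) |
| $\chi$, ordered phase | divergent throughout | $\chi(0^+)=\infty$ exactly for $j\ge2^{-3/2}$ |
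| Law of $M$, $t\le0$ | not treated | semistable for $\alpha<2$, Gaussian for $\alpha>2$ |
| Lee–Yang density | not treated | continuous, Hölder exponent $2J/\ln2$ for $0<\phi<\pi$ |

---

[1] S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, Rev. Mod. Phys. **80**, 1275 (2008).

[2] M. Hinczewski and A. N. Berker, Phys. Rev. E **73**, 066126 (2006).

[3] S. Boettcher and C. T. Brunson, arXiv:1209.3447.

[4] T. Nogawa, arXiv:1710.04014.

[5] S. Boettcher, V. Singh, and R. M. Ziff, Nat. Commun. **3**, 787 (2012).

[6] T. Nogawa, T. Hasegawa, and K. Nemoto, Phys. Rev. E **86**, 030102 (2012); arXiv:1206.5064.

[7] V. Singh, C. T. Brunson, and S. Boettcher, Phys. Rev. E **90**, 052119 (2014); arXiv:1408.0669.

[8] T. Nogawa and T. Hasegawa, arXiv:2611.13683.

[9] B. Derrida, C. Itzykson, and J. M. Luck, Commun. Math. Phys. **94**, 115 (1984).

[10] E. Müller-Hartmann and J. Zittartz, Phys. Rev. Lett. **33**, 893 (1974).

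[11] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952).

[12] P. Bleher, M. Lyubich, and R. Roeder, arXiv:1009.4691.

[13] I. Chio, C. He, A. L. Ji, and R. K. W. Roeder, arXiv:1806.00403.

[14] J. H. Shapiro, *Composition Operators and Classical Function Theory* (Springer, New York, 1993), Chap. 4.

[15] G. H. Hardy, Trans. Am. Math. Soc. **17**, 301 (1916).
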